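# Harris flows and the full Brownian web: an exact convergence criterion and rates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fontes and Newman proved that certain one-dimensional stochastic flows converge, under diffusive scaling, to the full Brownian web. Their flows have a regular covariance $B$ tending to zero at infinity. We show that, for an arbitrary continuous covariance, convergence holds if and only if $1/(1-B)$ has Cesàro mean one. For short-range covariances we couple the whole rescaled flow with the full Brownian web at expected Hausdorff distance $O(\delta^{1/2}\log^{7/6}(1/\delta))$. For the time-one map we improve the Dorogovtsev–Fomichov exponent from $1/22$ to $3$, and show that $3$ is optimal.

## 1. Introduction

### Setting

Let $B:\mathbb R\to\mathbb R$ be continuous and positive definite, with $B(0)=1$. A *Harris flow* with covariance $B$ is a family of noncrossing continuous trajectories $(X^z_t)_{t\ge s}$, indexed by $z=(x,s)\in\mathbb R^2$. They are martingales in a common filtration $(\mathcal F_t)$, with
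$$X^z_s=x,\qquad d\langle X^z,X^w\rangle_t=B(X^z_t-X^w_t)\,dt .$$
We write $W^z$ for coalescing Brownian motions, which correspond to $B=1_{\{0\}}$.

As in [FN], continuous paths $\gamma:\mathbb R\to[-\infty,\infty]$ carry the metric
$$d(\gamma,\gamma')=\sup_t\frac{|\tanh\gamma(t)-\tanh\gamma'(t)|}{1+|t|},$$
and compact sets of paths carry the induced Hausdorff metric $d_H$. Call a compact set *full* if it is totally ordered and every point of $\mathbb R^2$ lies on one of its paths.

A *full Harris flow* is a random full set $\mathcal X$ such that the futures $X^z$ of the largest paths through the points $z$ form a Harris flow. The trajectories of any Harris flow of homeomorphisms, together with the constant paths $\pm\infty$, form such a set. The rescaled set
$$\mathcal X_\delta=\{t\mapsto\delta\gamma(t/\delta^2):\gamma\in\mathcal X\}$$
has covariance $B_\delta(x)=B(x/\delta)$.

The *full Brownian web* $\mathcal W$ is a random full set whose forward trajectories are the $W^z$. Almost surely exactly one of its paths passes through a given point [FN, Proposition 2.5 and Theorem 3.2].

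### Previous results

The main theorem of [FN, Theorem 5.1] states that $\mathcal X_\delta\Rightarrow\mathcal W$ for flows of homeomorphisms satisfying Piterbarg's conditions [P], which include $B(x)\to0$. Fomichov [F], extending work of Dorogovtsev and Malovichko, proved convergence of the $n$-point motions for certain covariances whose pointwise limit vanishes off a countable set. Further qualitative convergence theorems for noncrossing flows appear in [NT], [FS] and [CLPZ].

The best rate I know for Harris flows is due to Dorogovtsev and Fomichov [DF]. Let $\mu$ be a probability measure on $[0,1]$. Its time-one images under $X$ and $W$ are random points of the Wasserstein-1 space over $\mathbb R$. Let $\mathsf w_\mu(X,W)$ be the Wasserstein-1 distance between their laws. They proved that $\mathsf w_\mu(X,W)\le Cb^{1/22}$ if $B$ vanishes outside $[-b,b]$ and $b$ is small.

For localized disturbance flows, Zong [Z], following Khanin and Li, obtained fixed-time rates with any exponent below $1/32$, and rates for finitely many paths. Those flows have jumps and are not treated here. I know of no earlier rate for a whole web in the Hausdorff path metric.

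### New results

**Theorem 1.** For every full Harris flow, $\mathcal X_\delta\Rightarrow\mathcal W$ as $\delta\to0$ if and only if
$$\lim_{R\to\infty}\frac1R\int_1^R\frac{dx}{1-B(x)}=1. \tag{1}$$

Even for smooth $B$, condition (1) is strictly weaker than $B\to0$ and strictly stronger than Cesàro convergence of $|B|$ to zero. Examples are given in Section 6.

Define the decreasing envelope and the correlation length by
$$\bar B(y)=\sup_{x\ge y}|B(x)|,\qquad \ell=\ell(B)=\Big(\int_0^\infty y^2\bar B(y)\,dy\Big)^{1/3}.$$
Then $\ell(B_\delta)=\delta\,\ell(B)$. Also $\ell(B)<\infty$ if $B(x)=O(|x|^{-\alpha})$ for some $\alpha>3$.

**Theorem 2.** There is an absolute constant $C$ such that every full Harris flow with $\ell\le1/2$ can be coupled with $\mathcal W$ so that
$$P\big(d_H(\mathcal X,\mathcal W)>\varepsilon\big)\le C\ell^3\varepsilon^{-6}\log^7(1/\ell)\qquad\text{for all }\varepsilon>0.$$
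In particular, $E\,d_H(\mathcal X,\mathcal W)\le C\ell^{1/2}\log^{7/6}(1/\ell)$, and the Lévy–Prokhorov distance between the two laws is at most $C\ell^{3/7}\log(1/\ell)$.

**Theorem 3.** (a) There is an absolute constant $C$ with the following property. Let $X$ be a Harris flow whose covariance vanishes outside $[-b,b]$, with $b\le1/2$, and let $\mu$ be any probability measure on $[0,1]$. The time-one maps can be coupled so that
$$\mathsf w_\mu(X,W)\le E\int\big|X_1^{(x,0)}-W_1^{(x,0)}\big|\,\mu(dx)\le Cb^3\log^{12}(1/b).$$

(b) The exponent $3$ is optimal. Let $B\ge0$ have compact support, and let $\mu$ be uniform on $\{0,1/100\}$. For all small $\delta$, a flow with covariance $B_\delta$ satisfies $\mathsf w_\mu(X,W)\ge c_B\delta^3$, where $c_B>0$.

I do not claim that the exponent $1/2$ in Theorem 2 is optimal. It cannot exceed $1$: undoing the scaling is $\delta^{-1}$-Lipschitz for $d_H$, so every coupling has $E\,d_H(\mathcal X_\delta,\mathcal W)\ge c\delta$, with $c>0$ depending on the flow.

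### Method

We record on which side of each point of a Poisson sample each trajectory passes, and compare these records in total variation. The comparison is a Lindeberg interpolation with a Harris past and a Brownian future. At leading order, an error requires two nearby distinct forward paths and two nearby distinct backward paths at the same place. Each pair at distance $y$ costs a factor $y$, which leads to $\int y^2\bar B=\ell^3$.

Several ingredients are borrowed. Merging nearby particles appears in [DF], and the blocking argument in Section 5 follows [FN]. The Airy empty-interval probability is from [DbA, EZ], and the function used in Lemma 6 is modelled on the Pfaffian formulas of [TZ]. The necessity proof is a speed-measure argument in the tradition of [S].

Outside Section 6 and the proof of Theorem 3(b), the constants $C,c$ are absolute.

## 2. Preliminaries

The *gap* $g$ between two trajectories is a nonnegative continuous martingale with $d\langle g\rangle_t=2(1-B(g_t))dt$. Let $\sigma$ be a stopping time at which both trajectories exist.

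**Lemma 4.**

(a) If $\psi\ge0$ vanishes on $\{B=1\}$, then
$$E\Big[\int_\sigma^\infty\psi(g_t)dt\,\Big|\,\mathcal F_\sigma\Big]\le\int_0^\infty\frac{(g_\sigma\wedge y)\psi(y)}{1-B(y)}\,dy.$$

(b) For $y>0$, we have $\bar B(y)\le 1\wedge(3\ell^3/y^3)$ and $(1-B(y))^{-1}\le4+16\ell^2/y^2$.

(c) For $0<\eta<1$ and $0<\Delta\le1$,
$$P\big(g>\eta\text{ on }[\sigma,\sigma+\Delta]\mid\mathcal F_\sigma\big)\le\frac{5g_\sigma}{\sqrt\Delta}+\frac{16\ell^2\log(1/\eta)}{\Delta}.$$

*Proof.* (a) Tanaka's formula for $(y-g)^+$ bounds the conditional mean of the local time at $y$ after $\sigma$ by $2(g_\sigma\wedge y)$. Apply the occupation formula.

(b) Monotonicity gives $y^3\bar B(y)/3\le\ell^3$. Hence $1-B\ge1/2$ on $[2\ell,\infty)$. By positive definiteness, $\sqrt{1-B}$ is subadditive. With $k=\lceil2\ell/y\rceil$ we get $1/2\le k^2(1-B(y))$, which gives the claim.

(c) On this event, $g$ either reaches $\sqrt\Delta$ or spends time $\Delta$ in $(\eta,\sqrt\Delta)$. The first alternative has probability at most $g_\sigma/\sqrt\Delta$. By (a), (b) and Markov's inequality, the second has probability at most $\Delta^{-1}\int_{(\eta,\sqrt\Delta)}(4g_\sigma+16\ell^2/y)\,dy$. ∎

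We also use a standard form of maximal coupling (cf. [G]).

**Lemma 5.** Let $P,Q$ be laws on a countable set. Let $\pi_0,\dots,\pi_m$ be maps on that set, each a function of the next. There is a coupling $(V,V')$ of $P$ and $Q$ in which, for every $k$, the probability that $\pi_kV\ne\pi_kV'$ equals $d_{TV}(\pi_kP,\pi_kQ)$.

*Proof.* Match as much mass as possible within each fibre of $\pi_m$. Then match as much of the remainder as possible within each fibre of $\pi_{m-1}$, and so on. Match what is left arbitrarily. After stage $k$, the mass matched within a fibre $F$ of $\pi_k$ is $P(F)\wedge Q(F)$. ∎

## 3. A comparison inequality

Let $Z$ be a Poisson process in $[-T,T]^2$, independent of the flows. Suppose its intensity is at most $\lambda$ and $E|Z|\le N$. Put $r=\lambda^{-1/3}$. Writing $z=(x_z,t_z)$, define the *sign array*
$$S^X=\big(1\{X^z_{t_w}<x_w\}\big)_{z,w\in Z,\ t_z<t_w},$$
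and define $S^W$ in the same way. Let $D(Z)$ be the total variation distance between their conditional laws given $Z$.

The *wedge* of $[y,y']$ at time $t$ is the set
$$\{(x,s):s>t,\ W^{(y,t)}_s<x\le W^{(y',t)}_s\}.$$

**Lemma 6.** Fix $g>0$. Let $p_h$ be the probability that the wedges of $[y,y+h]$ and $[y+g,y+g+h]$ at time $t$ both meet $Z$. Then
$$\limsup_{h\downarrow0}h^{-2}p_h\le\lambda(g\wedge r).$$

*Proof.* Adding points increases $p_h$, so we may take $Z$ to have intensity $\lambda$ on the whole plane.

Let $A(x)=\mathrm{Ai}(x/r)/\mathrm{Ai}(0)$, so that $A''=\lambda xA$. By the Feynman–Kac formula, $A(x)$ is the probability that a wedge of initial width $x$ misses $Z$. Differentiation gives $(AA''-A'^2)'=\lambda A^2$. Therefore
$$AA''-A'^2=-\lambda\int_x^\infty A^2,\qquad A'(0)^2+AA''-A'^2=\lambda\int_0^xA^2. \tag{2}$$
In particular, $A$ is log-concave on $[0,\infty)$.

For $x_1\le x_2\le x_3\le x_4$, let $v(x)$ be the probability that the wedges of $[x_1,x_2]$ and $[x_3,x_4]$ both miss $Z$. It is the expectation of $\exp(-\int V\,dt)$ along the four coalescing paths, where $V=\lambda(x_2-x_1+x_4-x_3)$. Put $A_{ij}=A(x_j-x_i)$ and
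$$Q=A_{12}A_{34}-A_{13}A_{24}+A_{14}A_{23}.$$
On the faces $x_1=x_2$, $x_2=x_3$ and $x_3=x_4$, both $Q$ and $v$ equal $A_{34}$, $A_{14}$ and $A_{12}$, respectively. In the interior, log-concavity gives
$$\Big(\tfrac12\sum_i\partial_i^2-V\Big)Q=2\lambda(x_3-x_2)(A_{14}A_{23}-A_{13}A_{24})\le0.$$
Thus $e^{-\int V}Q$ is a bounded supermartingale until the first collision, which occurs almost surely. Optional stopping gives $v\le Q$.

By inclusion–exclusion,
$$p_h\le(1-A(h))^2+A(g+h)A(g-h)-A(g)^2.$$
By (2), the right side divided by $h^2$ tends to $\lambda\int_0^gA^2$. This limit is at most $\lambda g$. It is also at most $A'(0)^2\le r^{-2}=\lambda r$, because $|\mathrm{Ai}'(0)|/\mathrm{Ai}(0)=0.729\ldots$ ∎

**The pruned system.** Fix $\eta>0$. Each $z\in Z$ gives birth at time $t_z$ to an *active* particle, which follows $X^z$ and carries the label $z$. Whenever two active particles are at distance at most $\eta$, remove the younger one and transfer all its labels to the older one. Perform simultaneous removals one at a time, in a fixed order. There are at most $|Z|$ removals.

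Let $y_1(t)<y_2(t)<\cdots$ be the active positions at time $t$, and set
$$H_t=\sum_{i<j}|B(y_j-y_i)|\,\big((y_j-y_i)\wedge r\big).$$

**Proposition 7.**
$$E\,D(Z)\le2\lambda\,E\int_{-T}^TH_t\,dt+4N\lambda T\eta.$$

*Proof.* Let $S'$ be the sign array obtained by placing each label at the particle that currently carries it. If $S'\ne S^X$, then for some removal, a later point of $Z$ lies between the two trajectories involved. Their gap is a martingale starting from at most $\eta$, and the later Poisson points are independent of the flow and of the past. Hence
$$P(S'\ne S^X)\le2N\lambda T\eta. \tag{3}$$

Condition on $Z$, and let $f$ be a $[0,1]$-valued function of arrays. For a time $t$, form a hybrid array as follows. Keep the entries of $S'$ recorded by time $t$. Compute the remaining entries using independent coalescing Brownian motions, started from the current positions of the labels and from the later points of $Z$. Let $U_t$ be the expectation of $f$ at this array, taken over those Brownian motions. Then
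$$U_{-T}=E[f(S^W)\mid Z],\qquad U_T=f(S').$$

*Between births and removals*, $U_t=u(t,y_1,\dots,y_m)$, where $u$ also depends on $Z$, the recorded entries and the assignment of labels. By the strong Markov property, $u$ is a bounded space-time harmonic function for Brownian motion in $\{y_1<\dots<y_m\}$. It is therefore smooth there, and $\partial_tu+\frac12\sum\partial_i^2u=0$. By Itô's formula, the drift of $U$ is
$$\sum_{i<j}B(y_j-y_i)\,\partial_i\partial_ju.$$

Compute the mixed second difference of $u$ in $y_i,y_j$, with increment $h$, using one coalescing system for all four terms. The second difference of $f$ has absolute value at most $2$. It vanishes unless the wedges of $[y_i,y_i+h]$ and $[y_j,y_j+h]$ both meet $Z$. Thus
$$|\partial_i\partial_ju|\le2\liminf_{n\to\infty}n^2\,P(\text{both wedges of width }1/n\text{ meet }Z\mid Z).$$
This bound does not involve $f$. By Fatou's lemma and Lemma 6, its average over the Poisson points later than $t$ is at most $2\lambda((y_j-y_i)\wedge r)$. The expected total absolute drift is therefore at most $2\lambda E\int H_tdt$, which is finite.

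*At a birth*, before any resulting removal, $U$ is almost surely continuous. Indeed, no active particle is exactly at the new point, and coalescing paths with converging starting points merge before the next birth with probability tending to one.

*At a removal*, $U$ jumps by at most the conditional probability that a wedge of initial width at most $\eta$ meets $Z$. The expected total size of these jumps is at most $2N\lambda T\eta$.

Since $U$ is bounded and its drift and jumps are integrable, its local martingale part is a martingale. Choose $f$, as a function of $Z$, to attain $D(Z)$. Taking expectations and adding (3) proves the proposition. ∎

## 4. Short-range covariances

**Proposition 8.** Let $\ell$ be smaller than a suitable absolute constant, and put $L=\log(1/\ell)$. If $1\le T\le\ell^{-1}$ and $1\le\lambda,N\le\ell^{-2}$, then
$$E\,D(Z)\le C\ell^3\lambda NL^2.$$

*Proof.* Take $\eta=\ell^4$, so that the last term in Proposition 7 is at most $4N\lambda\ell^3$. Note that $\ell^{2/3}\le r\le1$.

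**Step 1: crowding.** We claim that, with probability at least $1-\ell^{12}$, every interval of length $r$ contains at most $M=CL$ active particles at every time in $[-T,T]$.

Put $\rho=Kr\sqrt L$, where $K$ is a large absolute constant. Outside an event of probability $\ell^{13}$, the following two statements hold.

1. Each trajectory started from $Z$ moves at most $\rho$ in every subinterval of $[-T,T]$ of length at most $2r^2$.
2. Each rectangle of width $3\rho$ and duration $2r^2$ contains at most $KL$ points of $Z$.

Both follow from union bounds over a grid of size polynomial in $1/\ell$. The first uses Gaussian tails. The second uses Poisson tails, the mean count being $O(\sqrt L)$.

Condition on $Z$. Fix $s\in r^2\mathbb Z\cap[-T,T-r^2]$ and a particle active at time $s$, at position $y$. Its *group* consists of the particles active at time $s$ in $[y,y+3\rho]$. Divide $[s,s+r^2]$ into $J=\lceil KL\rceil$ steps of length $\Delta=r^2/J$. Let $m_j$ be the number of group members still active after $j$ steps. Set
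$$M_0=1+100\rho/\sqrt\Delta=O(L).$$
Let $E_j$ be the event that, at each of the times $s,s+\Delta,\dots,s+j\Delta$, the group has diameter at most $5\rho$ and more than $M_0$ active members.

On $E_j$, consider the $m_j-1$ gaps between consecutive active members. By Lemma 4(c), the conditional mean number that stay above $\eta$ throughout the next step is at most
$$\frac{25\rho}{\sqrt\Delta}+(m_j-1)\frac{64\ell^2L}{\Delta}\le\frac{m_j-1}2.$$
Every other gap loses at least one endpoint, and each particle is an endpoint of at most two gaps. The conditional mean number of removals is thus at least $(m_j-1)/4\ge m_j/8$. Hence
$$E[m_{j+1}1_{E_{j+1}}\mid Z]\le\tfrac78E[m_j1_{E_j}\mid Z],\qquad P(E_J\mid Z)\le(7/8)^J|Z|.$$
Take a union bound over $s$ and the particles. If $K$ is large, then outside a further event of probability $\ell^{13}$, statement 1 forces every group to have at most $M_0$ active members at time $s+r^2$.

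Now fix a time $t$ and an interval $I$ of length $r$. Choose $s\in r^2\mathbb Z$ with $r^2\le t-s<2r^2$. Among the particles active in $I$ at time $t$, those born by time $s$ belong to a single group, by statement 1. Those born later number at most $KL$, by statements 1 and 2. This proves the claim.

**Step 2: reduction to neighbours.** Work on the event of Step 1, and put $g_k=y_{k+1}-y_k$.

A pair $i<j$ at distance at most $r$ contributes at most $\sum_{i\le k<j}g_k\bar B(g_k)$ to $H_t$. Each $k$ occurs for at most $M^2$ such pairs.

The pairs at distance greater than $r$ with left member $i$ contribute at most
$$rM\sum_{k\ge0}\bar B\big((g_i\vee r)+kr\big)\le2M\int_{g_i/2}^\infty\bar B.$$
Consequently $H_t\le\sum_k\psi(g_k)$, where
$$\psi(y)=1_{\{y>\eta\}}\Big(M^2y\bar B(y)+2M\int_{y/2}^\infty\bar B\Big).$$

**Step 3: integration.** A birth creates at most two pairs of neighbours, and a removal creates at most one. So at most $3|Z|$ pairs ever become neighbours. Apply Lemma 4(a,b) to each pair, starting from the first time it does so:
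$$E\int_{-T}^T\sum_k\psi(g_k)\,dt\le3N\int_0^\infty y\psi(y)\Big(4+\frac{16\ell^2}{y^2}\Big)dy\le CN\ell^3L^2.$$
The last inequality uses
$$\int_0^\infty y^2\bar B=\ell^3,\qquad \int_0^\infty y\int_{y/2}^\infty\bar B\;dy=2\ell^3,\qquad \int_{y/2}^\infty\bar B\le C\min(\ell,\ell^3/y^2).$$

On the exceptional event of Step 1, use $H_t\le|Z|^2$. By Cauchy–Schwarz, this event contributes at most $CTN^2\ell^6\le CN\ell^3$ to $E\int H_tdt$. Proposition 7 completes the proof. ∎

## 5. Proof of Theorem 2

Let $0<\varepsilon\le1/8$ and $L\ge\log(1/\varepsilon)$. Let $Z_\varepsilon$ be a Poisson process with intensity
$$KL^2\varepsilon^{-3}(1+|t|)^{-3}\,1\{|x|\le2L,\ |t|\le3/\varepsilon\},$$
where $K$ is a large absolute constant.

**Lemma 9.** Suppose that each of $\mathcal X$ and $\mathcal W$ is independent of $Z_\varepsilon$, their joint law being otherwise arbitrary. Then
$$P\big(S^X=S^W,\ d_H(\mathcal X,\mathcal W)>\varepsilon\big)\le Ce^{-3L}.$$

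*Proof.* For $j\ge0$ with $2^j<2/\varepsilon$, put $\rho_j=2^j\varepsilon/100$ and $h_j=\rho_j^2/(100L)$. We first show that, outside an event of probability $Ce^{-3L}$, the following hold whenever $|x|\le L$ and $2^j\le1+|t|<\min(2^{j+1},2/\varepsilon)$.

1. Every path of $\mathcal X$ or $\mathcal W$ through $(x,t)$ stays within $4\rho_j$ of $x$ during $[t,t+h_j]$.
2. The rectangle $[x,x+\rho_j]\times[t,t+h_j]$ meets $Z_\varepsilon$.

The grids $\rho_j\mathbb Z\times h_j\mathbb Z$ have at most $CL^2\varepsilon^{-4}\le Ce^{6L}$ points in total in the support of the intensity. A trajectory from a grid point moves more than $\rho_j$ within time $2h_j$ with probability at most $2e^{-25L}$. Suppose none does. Take a grid time in $(t-h_j,t]$, and grid points on both sides of $x$ at distances in $[2\rho_j,3\rho_j]$. By total ordering, their trajectories enclose every path through $(x,t)$. This gives statement 1.

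Each rectangle in statement 2 contains a cell of the grid with half the mesh. That cell has mean Poisson count at least $cKL$, so a union bound gives statement 2.

Now assume statements 1 and 2, and that $S^X=S^W$. Almost surely no trajectory from one sample point hits a later sample point. Fix $\gamma\in\mathcal X$, and put
$$Z_-=\{z\in Z_\varepsilon:x_z<\gamma(t_z)\},\qquad Z_+=\{w\in Z_\varepsilon:x_w>\gamma(t_w)\}.$$
Let $\omega_z$ be the largest path of $\mathcal W$ through $z$. We claim that $\omega_z(t_w)\le x_w$ for all $z\in Z_-$ and $w\in Z_+$.

- If $t_z<t_w$, then $X^z_{t_w}\le\gamma(t_w)<x_w$. Equality of the arrays gives the claim.
- If $t_w<t_z$, then $X^w_{t_z}\ge\gamma(t_z)>x_z$. Hence $\omega_w(t_z)>x_z$, so $\omega_z\le\omega_w$, and the claim follows.

Let $\gamma'=\max_{z\in Z_-}\omega_z$, or the smallest path of $\mathcal W$ if $Z_-$ is empty. Then $\gamma'\in\mathcal W$, and no sample point lies strictly between $\gamma$ and $\gamma'$.

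Suppose that $|\tanh\gamma(t)-\tanh\gamma'(t)|>\varepsilon(1+|t|)$ for some $t$. Then $1+|t|<2/\varepsilon$. For the corresponding $j$, the difference exceeds $100\rho_j$. The variation of $\tanh$ outside $[-L,L]$ is at most $4e^{-2L}\le50\rho_j$. Therefore some interval $[x-5\rho_j,x+6\rho_j]\subset[-L,L]$ lies strictly between $\gamma(t)$ and $\gamma'(t)$.

Compare each of these two paths with a path of its own set through the nearer endpoint of that interval. By statement 1, the two paths pass strictly on opposite sides of $[x,x+\rho_j]\times[t,t+h_j]$. This rectangle contains a sample point, a contradiction.

Thus $d(\gamma,\gamma')\le\varepsilon$. Exchanging the roles of $\mathcal X$ and $\mathcal W$ finishes the proof. ∎

*Proof of Theorem 2.* Since $d_H\le2$, we may assume that $\ell$ is small by enlarging $C$. Put $L=\log(1/\ell)$.

For dyadic $\varepsilon\in[\ell^{1/2},1/8]$, construct the samples $Z_\varepsilon$ so that they increase as $\varepsilon$ decreases. Proposition 8 applies with $T=1/\ell$, $\lambda=KL^2\varepsilon^{-3}$ and $N=4L\lambda$. It gives
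$$E\,D(Z_\varepsilon)\le C\ell^3\varepsilon^{-6}L^7.$$
Given all the samples, couple the nested sign arrays by Lemma 5. Then sample $\mathcal X$ and $\mathcal W$ from their conditional laws given the samples and their respective arrays. Each has the correct law and is independent of the samples. By Lemma 9,
$$P(d_H>\varepsilon)\le E\,D(Z_\varepsilon)+C\ell^3$$
for all these dyadic $\varepsilon$. The remaining values follow from monotonicity, from $d_H\le2$, and from the trivial bound $P\le1$ when $\varepsilon<2\ell^{1/2}$.

Integrating the tail gives the expectation bound. Taking $\varepsilon=C\ell^{3/7}L$ gives the Lévy–Prokhorov bound. ∎

## 6. Proof of Theorem 1

The Cesàro mean of $B$ exists and is nonnegative, since it equals the mass at $0$ of the spectral measure. Moreover,
$$\frac1{1-B}=1+B+\frac{B^2}{1-B},\qquad B^2\le\frac{2B^2}{1-B}. \tag{4}$$
It follows that (1) is equivalent to
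$$\frac1R\int_1^R\frac{B^2}{1-B}\longrightarrow0. \tag{5}$$
If $B(p)=1$ for some $p\ne0$, then $B$ is periodic, and the mean of $B^2$ is positive. So (5) implies that $B<1$ away from $0$. It also implies that $|B|/(1-B)\le|B|+B^2/(1-B)$ has Cesàro mean zero on $[1,\infty)$.

**Sufficiency.** Fix $\varepsilon$ and $L$, and apply Proposition 7 to $Z_\varepsilon$ and $\mathcal X_\delta$. Bound $H_t$ by the corresponding sum over all pairs of trajectories born by time $t$.

Condition on $Z_\varepsilon$, and consider one pair from its later birth time $\sigma$. We have $Eg_\sigma\le2T+\sqrt{2T}$. For $0<a<R$, Lemma 4(a) and the maximal inequality give
$$E\int_\sigma^T|B_\delta(g_t)|(g_t\wedge r)\,dt\le2Ta+r\int_a^R\frac{y|B_\delta(y)|}{1-B_\delta(y)}dy+\frac{2Tr\,Eg_\sigma}R.$$
The middle term tends to zero as $\delta\to0$. Letting $a,\eta\to0$ and $R\to\infty$ afterwards, we obtain $E\,D(Z_\varepsilon)\to0$.

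Maximal coupling and Lemma 9 now give couplings with
$$\limsup_{\delta\to0}P\big(d_H(\mathcal X_\delta,\mathcal W)>\varepsilon\big)\le Ce^{-3L}.$$
Since $\varepsilon$ can be arbitrarily small and $L$ arbitrarily large, $\mathcal X_\delta\Rightarrow\mathcal W$.

**Necessity.** Suppose that $\mathcal X_\delta\Rightarrow\mathcal W$. The trajectories from $(0,0)$ and $(2,0)$ are Brownian motions, so they are jointly tight with $\mathcal X_\delta$. In any joint limit they are futures of paths of $\mathcal W$ through these points, and those paths are unique.

Their gap $g^\delta$ therefore converges in law to Brownian motion of variance rate $2$, started at $2$ and absorbed at $0$. Its exit time $\tau_\delta$ from $(1,3)$ converges in law to a variable of mean $1/2$. In particular $B\not\equiv1$, so the closed subgroup $\{B=1\}$ is discrete.

Write $g^\delta_t=\beta(\langle g^\delta\rangle_t)$, where $\beta$ is a standard Brownian motion started at $2$. Let $\Lambda^y$ be its local time at $y$ when it exits $(1,3)$. Then $E\Lambda^y=q(y):=1-|y-2|$. The point $y$ is hit before exit with probability at least $1/2$, and given that it is hit, $\Lambda^y$ is exponential. Hence $\|\Lambda^y\|_2\le2q(y)$. The occupation formula and Minkowski's inequality give
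$$\Theta_\delta:=\int_1^3\frac{\Lambda^y\,dy}{2(1-B_\delta(y))}\le\tau_\delta,\qquad\|\Theta_\delta\|_2\le2E\Theta_\delta.$$

By the Paley–Zygmund inequality, $P(\tau_\delta\ge E\Theta_\delta/2)\ge1/16$. If $E\Theta_\delta=\infty$, the same conclusion follows by truncating $1/(1-B_\delta)$. Since $\tau_\delta$ converges in law to a finite variable, $E\Theta_\delta$ is bounded for small $\delta$. Thus $\Theta_\delta$ is bounded in $L^2$, and uniform integrability gives $\limsup E\Theta_\delta\le1/2$.

Now $\int_1^3q=1$, and $\int_1^3qB_\delta$ converges to the nonnegative mean of $B$. By (4),
$$\int_1^3q\,\frac{B_\delta^2}{1-B_\delta}\to0,\qquad\text{so}\qquad\frac1R\int_{3R/2}^{5R/2}\frac{B^2}{1-B}\to0.$$
This excludes periodic $B$, so the integrand is locally bounded on $[1,\infty)$. Summing over a geometric sequence of intervals gives (5). ∎

**Examples.** Both covariances below are smooth, so they generate flows of diffeomorphisms. Both have atomless spectral measures, so $B^2$ has Cesàro mean zero by Wiener's theorem.

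1. Let $B(x)=\frac12e^{-x^2}+\frac12\prod_{k\ge1}\cos(2\pi x/3^k)$. Then $B(3^n)\not\to0$, so the theorem of [FN] does not apply. But $1-B$ is bounded away from zero on $[1,\infty)$, so (5) holds and the flow converges.

2. Let $B(x)=\prod_{k\ge1}\cos(2\pi x/n_k)$, where $n_k=2^{3^k}$. Then $1-B(n_k)\le Cn_k^{-4}$ and $1-B(y)\le Cy^2$. Subadditivity of $\sqrt{1-B}$ gives $1-B\le Cn_k^{-4}$ on $[n_k,n_k+n_k^{-2}]$. This interval contributes at least $cn_k^2$ to the integral in (1), so the flow does not converge to $\mathcal W$.

## 7. Proof of Theorem 3

Let $\Gamma$ denote Brownian motion of variance rate $2$ absorbed at $0$. By reflection, its transition density on $(0,\infty)$ satisfies $p_t(x,y)\le Cy\min(t^{-1},xt^{-3/2})$. Hence
$$P_x(0<\Gamma_t\le v)\le C\min\big(1,\ v^2/t,\ xv^2t^{-3/2}\big). \tag{6}$$

We also use the standard duality of the Brownian web (see [FN, Section 2]): there are backward coalescing Brownian motions which the forward paths do not cross.

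For part (a), we may assume that $b$ is small. Put $L=\log(1/b)$, and note that $\ell\le b$. Call a quantity *negligible* if it is $O(b^k)$ for every $k$.

**Proposition 10.** Let $1\le n\le b^{-4}$ be an integer, and let $0\le x_0\le\dots\le x_n\le1$. Let $U$ be an independent uniform variable on $[0,1]$, and put $\kappa(y)=\lfloor n(y-U)\rfloor$. Write $X^i=X^{(x_i,0)}$ and $W^i=W^{(x_i,0)}$. The total variation distance between the conditional laws, given $U$, of
$$(\kappa(X^i_1))_{i\le n}\quad\text{and}\quad(\kappa(W^i_1))_{i\le n}$$
has expectation at most $Cnb^3L^{10}$.

*Proof.* Choose $\tau\in[b^2,2b^2]$ such that $J=1/\tau$ is an integer. Put $\rho=bL$, $w=5\rho$ and $\eta=b^{20}$. With $W$ independent of $X$, define
$$V_j=\Big(\kappa\big(W_1^{(X^i_{j\tau},\,j\tau)}\big)\Big)_{i\le n},\qquad0\le j\le J.$$
The vectors $V_0$ and $V_J$ are the two in the statement. We compare $V_j$ with $V_{j+1}$.

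**Step 1: small gaps.** Let $g^i=X^i-X^{i-1}$. Call $i\ge1$ *active* at time $t$ if $g^i>\eta$ on $[0,t]$, and call $0$ always active.

By the martingale property and the uniformity of $U$, the probability that $i$ is inactive at time $j\tau$ and that entries $i$ and $i-1$ of $V_j$ differ is at most $n\eta$. The same holds for $V_{j+1}$. At a total cost of $2Jn^2\eta\le2b^{10}$, it therefore suffices to compare the entries that are active at time $j\tau$.

Condition on $\mathcal F_{j\tau}$, on $U$, and on the web after time $(j+1)\tau$. The map
$$y\mapsto\kappa\big(W_1^{(y,(j+1)\tau)}\big)$$
is a nondecreasing step function. Its jump set $\mathcal J$ consists of the positions at time $(j+1)\tau$ of the backward paths started at time $1$ from the *markers* $U+n^{-1}\mathbb Z$. To obtain $V_{j+1}$ or $V_j$, move the particles for one step, by $X$ or by $W$ respectively, and then apply this function.

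**Step 2: replacing one step.** Call step $j$ *bad* if some interval of length $w$ contains two active positions $X^i_{j\tau}$ and two points of $\mathcal J$. We claim that if the step is not bad, the two conditional laws differ negligibly.

Join an active $i$ to $y\in\mathcal J$ if $|X^i_{j\tau}-y|\le\rho$, and discard isolated vertices. Two edges whose particles are within $3\rho$ must share an endpoint, since otherwise the step is bad. Therefore each component is a star, and particles in different stars are more than $3\rho$ apart.

Associate to an edge $(i,y)$ the event that particle $i$ ends the step to the left of $y$. Within one star these events are nested, because trajectories are ordered. Their joint law is thus determined by their individual probabilities. Those probabilities are Gaussian, and are the same for $X$ and $W$.

It remains to check that different stars are almost independent. In either flow, let $p_{s,o}(t)$ be the conditional probability at time $t$ that the events of star $s$ have outcome $o$. By nestedness, it is an affine combination of Gaussian distribution functions evaluated at particles of $s$. Hence its increments are stochastic integrals against those particles. For any $[0,1]$-valued function $f$, the process
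$$\sum_{(o_s)}f\big((o_s)\big)\prod_sp_{s,o_s}(t)$$
takes values in $[0,1]$. It is a martingale until particles from two different stars come within distance $b$.

Such an approach requires some particle to move more than $\rho$ during the step. This has probability at most $2(n+1)e^{-L^2/4}$, which is negligible. So in both flows the joint law of the outcomes is negligibly far from the same product law. Finally, if every particle moves less than $\rho$, the outcomes determine all the active entries. This proves the claim.

It remains to bound the probabilities of bad steps. Since $\mathcal J$ is independent of $X$,
$$P(\text{step }j\text{ is bad})\le\alpha_j\beta_j,$$
where
$$\alpha_j=\sum_{i=1}^nP(i\text{ is active at }j\tau,\ g^i_{j\tau}\le w),\qquad\beta_j=\sup_{|I|=2w}P(|\mathcal J\cap I|\ge2),$$
and the supremum is over intervals.

**Step 3: backward pairs.** If $I$ contains two points of $\mathcal J$, then the backward paths from some two consecutive markers end at distinct points of $I$. The markers are stationary with intensity $n$. Hence
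$$\beta_j\le2wn\,P_{1/n}\big(0<\Gamma_{1-(j+1)\tau}\le2w\big).$$
By (6),
$$\beta_j\le Cb^3L^3\quad\text{for }j\tau<1/2,\qquad\sum_j\beta_j\le CnbL^4. \tag{7}$$

**Step 4: forward pairs.** By Lemma 4(a,b), from any stopping time the conditional mean of the remaining time that $g^i$ spends in $(\eta,b]$ is at most $Cb^2L$. Iterating Markov's inequality shows that the total such time exceeds $t_0=b^2L^3$ with negligible probability.

Write $g^i_t=\Gamma(\theta_t)$, where $\theta_t=\int_0^t(1-B(g^i_s))ds$ and $\Gamma_0=x_i-x_{i-1}$. Outside a negligible event, we have $|\theta_t-t|\le t_0$ whenever $i$ is active at time $t$. Outside another, $\Gamma$ oscillates by at most $bL^3$ on every subinterval of $[0,2]$ of length $2t_0$. Thus for $t_0\le t\le1$,
$$P(i\text{ is active at }t,\ g^i_t\le w)\le P_{x_i-x_{i-1}}\big(0<\Gamma_{t-t_0}\le2bL^3\big)+\text{negligible}.$$
For the $O(L^3)$ steps before $t_0$, use $\alpha_j\le n$. From (6) and $\sum_i(x_i-x_{i-1})\le1$ we obtain
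$$\alpha_j\le Cb^2L^6\quad\text{for }j\tau\ge1/2,\qquad\sum_j\alpha_j\le CnL^7. \tag{8}$$
Splitting the sum at $j\tau=1/2$, (7) and (8) give $\sum_j\alpha_j\beta_j\le Cnb^3L^{10}$. ∎

*Proof of Theorem 3(a).* Write $F(x)=X_1^{(x,0)}$ and $G(x)=W_1^{(x,0)}$. Let $q$ be the quantile function of $\mu$, with $q(0)=0$. Choose $m$ with $b^{-3}\le2^m<2b^{-3}$. For $0\le k\le m$, put
$$\pi_kF=\Big(\big\lfloor2^k\big(F(q(i2^{-k}))-U\big)\big\rfloor\Big)_{0\le i\le2^k}.$$
Each $\pi_k$ is a function of $\pi_{k+1}$. Apply Lemma 5 conditionally on $U$, and extend the coupling to $F$ and $G$ using their conditional laws. By Proposition 10,
$$P(\pi_kF\ne\pi_kG)\le C2^kb^3L^{10}.$$

Put $R=1+|F(0)|+|F(1)|+|G(0)|+|G(1)|$. If $\pi_kF=\pi_kG$, then monotonicity gives, for $u\in[i2^{-k},(i+1)2^{-k}]$,
$$|F(q(u))-G(q(u))|\le G\big(q((i+1)2^{-k})\big)-G\big(q(i2^{-k})\big)+2^{-k}.$$
Integrating and telescoping, we get $\int|F-G|\,d\mu\le2^{-k}R$. In all cases this integral is at most $R$. Therefore
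$$\int|F-G|\,d\mu\le R\Big(2^{-m}+\sum_{k=0}^m2^{1-k}\,1\{\pi_kF\ne\pi_kG\}\Big).$$
The variable $R$ has Gaussian tails, so $E[R;R>L]$ is negligible. Since $m=O(L)$, the expectation of the right side is at most $Cb^3L^{12}$. Finally, $\int|F-G|\,d\mu$ bounds the Wasserstein distance between the two image measures. ∎

*Proof of Theorem 3(b).* Let $g$ and $\Gamma$ be the gaps in the two flows, both started at $1/100$. The Wasserstein distance between the two image measures is at least $|g_1-\Gamma_1|/2$. Hence
$$2\,\mathsf w_\mu(X,W)\ge E(\Gamma_1-1)^+-E(g_1-1)^+.$$

Put $v(t,y)=E_y(\Gamma_{1-t}-1)^+$. By reflection, $\partial_tv+\partial_y^2v=0$ and $\partial_y^2v=p_{1-t}(y,1)\ge0$. Moreover, $p_{1-t}(y,1)\ge cy$ for $t\le1/2$ and $0\le y\le1$. By Itô's formula, the difference of expectations above equals
$$E\int_0^1B_\delta(g_t)\,p_{1-t}(g_t,1)\,dt.$$

Choose $a>0$ with $B\ge1/2$ on $[0,2a]$. Since $B\ge0$, the integrand is nonnegative and $d\langle g\rangle_t\le2\,dt$. The occupation and Tanaka formulas therefore bound the last display below by
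$$c\delta\int_{a\delta}^{2a\delta}E(y-g_{1/2})^+\,dy\ge c'\delta^3\,P(g_{1/2}\le a\delta/2).$$

By Lemma 4(c), $g$ hits $\delta^2$ by time $1/2$ with probability at least $1-5\sqrt2/100-o(1)$. After that, it exceeds $a\delta/2$ with probability at most $2\delta/a$. Thus $P(g_{1/2}\le a\delta/2)\ge1/2$ for small $\delta$, which completes the proof. ∎
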